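\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newcommand{\fpt}{\operatorname{fpt}}
\newcommand{\tr}[2]{\langle #1\rangle_{#2}}
\newcommand{\m}{\mathfrak m}
\newcommand{\PP}{\mathbb P}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
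\newcommand{\im}{\operatorname{im}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ctop}{c_{\mathrm{top}}}

\begin{document}
\title{Realizing truncations as $F$-pure thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hern\'andez, N\'u\~nez-Betancourt, Witt and Zhang gave a finite list of candidates for the $F$-pure threshold of a form of degree $d$ in $n$ variables with an isolated singularity. We prove a converse: once the characteristic is large compared with $n$ and $d$, every truncation of $n/d$ on their list is attained. In two variables this determines the set of $F$-pure thresholds exactly, in every degree.
\end{abstract}
\maketitle

\section{Introduction}

This article asks which numbers occur as $F$-pure thresholds of smooth forms. Let $f$ be a form of degree $d$ in $n$ variables over $\Fb$, with $d>n\ge2$, and let $\m$ be the ideal generated by the variables. If $\nu_f(p^e)$ is the largest $N$ with $f^N\notin\m^{[p^e]}$, the $F$-pure threshold of $f$ is $\fpt(f)=\lim\nu_f(p^e)/p^e$. We call $f$ \emph{smooth} if its Jacobian ideal is $\m$-primary. In characteristic zero, a smooth form has log canonical threshold $\lambda=n/d$.

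Let $r_e$ be the least positive residue of $np^e$ modulo $d$. The $e$th truncation of the base $p$ expansion of $\lambda$ is
\[\tr{\lambda}{e}=\lambda-\frac{r_e}{dp^e}.\]
The main theorem of Hern\'andez, N\'u\~nez-Betancourt, Witt and Zhang \cite[Theorem 3.5]{HNWZ}, which extends work of Bhatt and Singh \cite{BS}, says that the threshold of a smooth form is $\lambda$ or $\tr{\lambda}{L}-E/p^L$. For large $p$ it confines $(L,E)$ to a finite list, and in two variables it forces $E=0$. Those authors observed in examples that their lists are minimal, as happens in the computation of Hara and Monsky for binary quintics \cite{Ha}.

The closest subsequent work is that of Smith and Vraciu \cite{SV}. They computed the threshold of a general form, realized certain truncations of $2/d$, and proved minimality for binary forms of degree at most eight. They also showed that minimality can fail; Example \ref{small} shows how this happens when $d$ grows with $p$. We prove that in a fixed degree it fails for only finitely many primes.

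\begin{theoremA}[cf.\ Corollary \ref{binary}]
Fix $d\ge3$. For all $p\gg0$, the $F$-pure thresholds of reduced binary forms of degree $d$ over $\Fb$ are exactly the numbers $\tr{2/d}{L}$ with
\[r_1,\dots,r_{L-1}\ge3\quad\text{and}\quad r_L\le d-2,\]
together with $2/d$ when no $r_e$ equals $1$.
\end{theoremA}

In any number of variables, the necessary conditions of \cite{HNWZ} on a truncation are also sufficient.

\begin{theoremB}[cf.\ Theorem \ref{main}]
Fix $d>n\ge2$. For all $p\gg0$, the number $\tr{n/d}{L}$ is the $F$-pure threshold of a smooth form of degree $d$ in $n$ variables over $\Fb$ if and only if $r_1,\dots,r_{L-1}>n$ and $r_L+n\le(n-1)d$.
\end{theoremB}

The forms with threshold at most $\tr{\lambda}{L}$ are the solutions of an explicit system of equations. Its solutions include all forms of smaller threshold, and these often form a much larger family than the one we seek. We therefore impose the equations in stages, in order of increasing degree, and show at each stage that degenerate solutions are negligible.

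Several ideas are borrowed. The link between $F$-pure thresholds and the Hodge and conjugate filtrations appears in \cite{BS}, following Ogus. Our bound on degenerate solutions is a form of Stepanov's method, in the spirit of the Wronskian argument of Corvaja and Zannier \cite{CZ}, and its transcendence input is the Ax--Schanuel theorem of \cite{BCFN}. Treating Frobenius as a difference operator as $p\to\infty$ follows Hrushovski \cite{Hr}. For related existence results on non-ordinary cyclic covers, see \cite{LMS}.

\subsection*{Notation}
Throughout, $d>n\ge2$, $p>nd$, and $R$ is the standard graded polynomial ring in $x_1,\dots,x_n$. We write $b$ for the denominator of $\lambda$, and set
\[N_e=p^e\tr{\lambda}{e},\qquad m_e=\binom{r_e-1}{n-1}.\]
Thus $r_0=n$ and $m_0=1$. Projective spaces parametrize lines.

\section{Basics of truncations and Hasse--Witt maps}

In our notation, the result to be reversed reads as follows.

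\begin{theorem}[{\cite[Theorem 3.5]{HNWZ}}]\label{old}
If $f$ is smooth and $\fpt(f)\ne\lambda$, then $\fpt(f)=\tr{\lambda}{L}-E/p^L$ for integers $L\ge1$ and $E\ge0$ such that $r_1,\dots,r_{L-1}>n$ and $r_L+dE+n\le(n-1)d$.
\end{theorem}

Let $M_e=[H^n_\m(R)]_{-r_e}$, a vector space of dimension $m_e$, and set
\[v_e(f)=\big[f^{N_e}/(x_1\cdots x_n)^{p^e}\big]\in M_e.\]
This class vanishes exactly when $f^{N_e}\in\m^{[p^e]}$. The \emph{Hasse--Witt map} $M_{e-1}\to M_e$, $u\mapsto f^{N_e-pN_{e-1}}u^p$, sends $v_{e-1}$ to $v_e$.

\begin{lemma}\label{detect}
Let $f$ be smooth. Then $\fpt(f)=\tr{\lambda}{L}$ if and only if $\nu_f(p^L)=N_L-1$, and in this case the pair in Theorem \ref{old} is $(L,0)$. This holds whenever $v_L$ vanishes at $f$ and its differential does not.
\end{lemma}

\begin{proof}
We have $\nu_f(p^L)=\lceil p^L\fpt(f)\rceil-1$ by \cite[Proposition 3.3]{HNWZ}. So $\nu_f(p^L)=N_L-1$ means that
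\[r_L\le dp^L(\lambda-\fpt(f))<r_L+d.\]
The pair $(L',E)$ of Theorem \ref{old} satisfies $dp^{L'}(\lambda-\fpt(f))=r_{L'}+dE\in[1,nd]$. As $p>nd$, the displayed inequalities hold exactly when $(L',E)=(L,0)$. Finally, the derivative of $v_L$ in the direction $g\in R_d$ is $N_L[gf^{N_L-1}/(x_1\cdots x_n)^{p^L}]$. If it is nonzero, then $f^{N_L-1}\notin\m^{[p^L]}$.
\end{proof}

The next lemma is a special case of the formula in \cite{SV} for a general form.

\begin{lemma}\label{general}
Suppose $r_1,\dots,r_{L-1}\ge n$, and let $f$ be general. Then $\nu_f(p^L)\ge N_L$ if $r_L\ge n$, and $\nu_f(p^L)=N_L-1$ if $r_L<n$.
\end{lemma}

\begin{proof}
If $r_L<n$ then $M_L=0$, which gives the upper bound. Put $r'_e=r_e$, except that $r'_L=r_L+d$ if $r_L<n$. The integers $k_e=(pr_{e-1}-r'_e)/d$ lie in $[0,p-1]$. Starting from $a_0=(1,\dots,1)$, choose vectors of positive integers $a_e\le pa_{e-1}$ with sum $r'_e$. Write $x^{pa_{e-1}-a_e}$ as a product of $k_e$ monomials of degree $d$. When the coefficients of $f$ are indeterminates, the corresponding term of $\prod_e f^{k_ep^{L-e}}$ survives by Lucas's theorem. Its exponent is $p^La_0-a_L$, so it is not in $\m^{[p^L]}$.
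\end{proof}

\section{Realizing truncations: A discussion}

\begin{definition}
An integer $L\ge1$ is \emph{admissible} if $r_1,\dots,r_{L-1}>n$ and $r_L+n\le(n-1)d$.
\end{definition}

Admissibility depends only on $p$ modulo $d$. It implies that $L$ is at most the order of $p$ modulo $b$.

\begin{theorem}\label{main}
Given $d>n\ge2$, there is a constant $p_0$ such that the following hold for every prime $p>p_0$.
\begin{enumerate}
\item Some smooth form of degree $d$ over $\Fb$ has $F$-pure threshold $\tr{\lambda}{L}$ if and only if $L$ is admissible.
\item Some such form has $F$-pure threshold $\lambda$ if and only if $r_e\ge n$ for all $e$.
\end{enumerate}
\end{theorem}

The proof occupies Section \ref{details}. The new assertion is the existence statement in (1); part (2) is known \cite{SV}.

\begin{corollary}\label{binary}
If $n=2$ and $p>p_0$, the values in Theorem \ref{main} are all the $F$-pure thresholds of reduced forms of degree $d$.
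\end{corollary}

\begin{proof}
Reduced binary forms are smooth, and Theorem \ref{old} forces $E=0$.
\end{proof}

\begin{remark}[Scope]
The proof gives no explicit $p_0$, and it concerns the standard grading. For $n\ge3$, Theorem \ref{old} also allows candidates with $E>0$. We do not decide which of those occur.
\end{remark}

\section{Realizing truncations: Examples}

\begin{example}
Let $n=2$, $d=11$ and $p\equiv2\bmod 11$. Then $r_1,\dots,r_9$ are $4,8,5,10,9,7,3,6,1$. For $p\gg0$, the thresholds of reduced forms are exactly the numbers $\tr{2/11}{L}$ with $L\in\{1,2,3,5,6,7,8,9\}$. For $L=5$ one must solve eight equations on an eight-dimensional moduli space, away from the codimension three locus where $v_1$ already vanishes.
\end{example}

\begin{example}
Let $n=3$, $d=7$ and $p\equiv2\bmod7$, so that $r_1,r_2,r_3$ are $6,5,3$. For $p\gg0$, each of $\frac37-\frac6{7p}$, $\frac37-\frac5{7p^2}$, $\frac37-\frac3{7p^3}$ and $\frac37$ is the threshold of a smooth plane septic.
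\end{example}

\begin{example}[A bound on $p$ is needed; cf.\ \cite{SV}]\label{small}
Here we drop the assumption $p>nd$. Let $n=2$, $p\ge11$ and $d=2p-3$. Then $r_1=3$ and $r_2=p+3$, so $L=2$ is admissible. If $\fpt(f)=\tr{\lambda}{2}=(p+1)/p^2$, then $f\notin\m^{[p]}$ and $f\in(\m^{[p]}:f)^{[p]}$. In suitable coordinates the colon ideal is $(x_1,x_2^2)$. Hence $x_1^p$ divides $f$, and $f$ is not reduced.
\end{example}

\section{Realizing truncations: Details}\label{details}

Until Subsection \ref{end}, we work in the following setting.

\begin{setup}\label{setup}
Assume $d\ne2n$. Fix a class of $p$ modulo $d$ and an admissible $L$ with $r_L\ge n$. Then $b\ge3$, and $r_1,\dots,r_L$ are distinct and different from $d/2$. Call $e,e'\in\{1,\dots,L\}$ \emph{dual} if $r_e+r_{e'}=d$. Call $e$ an \emph{ascent} if $r_{e-1}\le r_e$, or equivalently $m_{e-1}\le m_e$. Of two dual indices exactly one is an ascent, because $r_{e-1}+r_{e'-1}=d$ as well.
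\end{setup}

\subsection{The family of cyclic covers}

Let $B$ be the variety of smooth forms $\sum x_i^d+\sum t_\mu x^\mu$, where $x^\mu$ runs over the monomials of degree $d$ with all exponents at most $d-2$. Let $D=\dim B$. We freely replace $B$ by an irreducible affine variety \'etale over it, defined over $\Qb$.

Consider the hypersurfaces $x_0^d=f$ in $\PP^n$. The $\mathbb Z/d$-grading by degree in $x_0$ splits their middle de Rham cohomology. The pieces $H(r)$, $0<r<d$, are bundles with connection $\nabla$, of rank $h=((d-1)^n-(-1)^n)/d\ge3$, and $H(r)$ is dual to $H(d-r)$. Put $H_e=H(r_e)$. The degree $r_e$ part of $H^{n-1}(\cO)$ is $M_ex_0^{r_e}$, so there is a surjection
\[\pi_e\colon H_e\to M_e,\qquad F_e:=\ker\pi_e.\]
Fix bases of the $H_e$ adapted to the Hodge filtrations, with dual bases for dual indices. Then each $\pi_e$ is a coordinate projection.

Let $\cJ$ be the Jacobian ring of $f$. By \cite{Gr}, the Hodge graded pieces of $H(r)$ are the duals of $\cJ_{r-n},\cJ_{r-n+d},\dots$, we have $T_B=\cJ_d$, and the Kodaira--Spencer maps are transposed multiplications. In characteristic zero, $\cJ$ has the strong Lefschetz property at the Fermat form \cite{St}, hence at a general form. Thus its Hilbert function is symmetric and unimodal, with socle degree $n(d-2)$, and multiplication by a general homogeneous element has maximal rank.

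Call $w\in F_L$ \emph{regular} if
\[\theta(w)\colon T_B\to M_L,\qquad \partial\mapsto\pi_L\nabla_\partial w,\]
is surjective. This map is multiplication $\cJ_d\to\cJ_{n(d-2)-r_L+n}$ by the leading part of $w$. Admissibility gives $r_L-n\le d\le n(d-2)-r_L+n$. Therefore $m_L\le D$, and a general $w\in F_L$ is regular.

Let $G$ be a product of copies of $\mathrm{SL}_h$, one for each class of indices under duality, acting on $\bigoplus_{e=1}^LH_e$.

\begin{lemma}\label{monodromy}
Let $V\subseteq B_{\mathbb C}$ be an irreducible subvariety of positive dimension that lies in no proper subvariety defined over $\Qb$. Then the connected algebraic monodromy group of $\bigoplus H_e$ on $V$ is $G$.
\end{lemma}

\begin{proof}
The $H(r)$ for which $r/d$ has denominator $b$ are Galois conjugate, and their sum is a rational variation of Hodge structure. Its period map is an immersion, since $\cJ_0\otimes\cJ_d\to\cJ_d$ is bijective. So each summand has infinite monodromy.

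Over the space of all smooth forms, Carlson and Toledo \cite{CT} show that a meridian of the discriminant acts on $H(r)$ as a complex reflection with eigenvalue $(-1)^{n-1}\zeta^r$, for a fixed primitive $d$th root of unity $\zeta$. They also show that the monodromy is finite or projectively Zariski dense. As $h\ge3$, the eigenvalues show that two projective representations $H(r)$, $H(r')$ are isomorphic or dual only if $r'\equiv\pm r\bmod d$. By semisimplicity and Goursat's lemma, the connected monodromy group is a product of groups $\mathrm{SL}_h$ indexed by the pairs $\{r,d-r\}$. It is almost simple over $\mathbb Q$. The group on $B$ is the same, since $\mathrm{GL}_n\times B\to R_d$ is dominant.

The connection is algebraic and regular singular, so we may conjugate $V$ by an automorphism of $\mathbb C/\Qb$ and assume that it contains a Hodge-generic point. By Andr\'e's theorem \cite{An}, its connected monodromy group is then a normal $\mathbb Q$-subgroup of that of $B$. It is nontrivial because the period map is not constant on $V$.
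\end{proof}

Let $X$ be the variety of tuples $(t,[A_1],\dots,[A_L])$, where $t\in B$, each $A_e$ is an injective $h\times m_{e-1}$ matrix taken up to a scalar, and $A_e^{T}A_{e'}=0$ for dual indices. The group $G$ is transitive on the fibers of $X\to B$, and $\nabla$ induces a connection on this bundle.

\begin{lemma}\label{AS}
Let $\mathcal K\supseteq\Qb$ be a field with commuting derivations $\partial_1,\dots,\partial_j$, $j\ge1$, and constants $\cC$. Let $\xi\in X(\mathcal K)$ be horizontal. Suppose that its image $t\in B$ is generic over $\Qb$ and that the vectors $\partial_it$ are independent. Then $\operatorname{trdeg}_{\cC}\cC(\xi)\ge\dim X-D+j$.
\end{lemma}

\begin{proof}
We use \cite[Theorem A]{BCFN}. For a flat principal bundle with semisimple Galois group $G$, it says that if a $j$-dimensional analytic subvariety of a leaf lies in an algebraic subvariety of dimension less than $j+\dim G$, then its projection lies in a subvariety of the base with smaller Galois group.

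Suppose the inequality fails. Pass to a finite cover on which the monodromy is connected, and apply Seidenberg's embedding theorem \cite{Se}. We obtain a $j$-dimensional analytic germ in $B$, lying in no proper subvariety defined over $\Qb$, along which $\xi=\gamma(t)\xi_0$ stays in a variety of dimension less than $\dim X-D+j$. Here $\gamma(t)$ is parallel transport. By transitivity, $(t,\gamma(t))$ stays in a variety of dimension less than $j+\dim G$. This contradicts Lemma \ref{monodromy}.
\end{proof}

In characteristic $p$, write $\sigma$ for Frobenius. The inverse Cartier operator gives a horizontal injection $\sigma^*M_{e-1}\to H_e$. From now on, $A_e$ denotes its matrix and $C_e$ its image. The matrix $\pi_eA_e$ represents Frobenius on $H^{n-1}(\cO)$, which is the Hasse--Witt map. For dual indices $C_e$ and $C_{e'}$ are orthogonal, since their pairing factors through $H^{2n-2}(\cO)=0$. Thus
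\[\xi=(t,[A_1],\dots,[A_L])\]
is a horizontal section of $X$. We also set
\[Y=\prod_{e\text{ an ascent}}\operatorname{Gr}(m_{e-1},h),\qquad y=(C_e)_e\colon B\to Y.\]

\begin{lemma}\label{model}
We may choose $B$ with a smooth compactification $\bar B\subseteq\PP^N$, with normal crossing boundary and unipotent local monodromy, such that the following holds. If $\bar M_e$ is the canonical extension of $M_e$, there are extensions $\bar H_e$ of $H_e$, independent of $p$, for which $A_e$ extends to a subbundle $C_e=\sigma^*\bar M_{e-1}\subseteq\bar H_e$ for $p\gg0$.
\end{lemma}

\begin{proof}
By weak semistable reduction \cite{AK}, after an alteration of the base the family has a birational model that is proper, log smooth and saturated over $\bar B$, hence of Cartier type modulo $p$ \cite{Ts}. Its logarithmic Hodge spectral sequence degenerates, with locally free terms \cite[Corollary 7.2]{IKN}. The $(n-1)$st direct image $\bar M$ of its structure sheaf is the canonical extension \cite[Theorem 2.6]{Ko2}.

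Spread out and reduce modulo $p$. By the Cartier isomorphism \cite[Theorem 4.12]{Ka} and a count of dimensions, the conjugate spectral sequence degenerates on every fiber. So $\sigma^*\bar M$ is a subbundle of the logarithmic de Rham cohomology. Pullback embeds the irreducible connection $H_e$ in the latter over a dense open set. Blow up $\bar B$ in characteristic zero until the closure $\bar H_e$ of each image is a subbundle.
\end{proof}

In particular, the entries of $A_e$ have degree $O(p)$. Twisting by $p$th powers of generators of $(\det\bar M_{e-1})(a)$, for a fixed large $a$, gives the following.
\begin{itemize}
\item[($*$)] $C_e$ is represented by boundedly many Pl\"ucker vectors of forms of degree $O(p)$, whose entries generate an ideal sheaf containing a fixed form. Each vector is $\bigwedge A_e$ times a $p$th power and a fixed function.
\end{itemize}

\subsection{An intersection number}

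We now record how many equations will be imposed at each stage. Put $m'_e=m_e-1$ if $n=2$ and $e$ is dual to $L$, and $m'_e=m_e$ otherwise. For $0\le e<L$ set
\[\rho_e=\min\{m_e,m'_{e+1},\dots,m'_{L-1}\},\qquad\kappa_e=\max\{0,\,m_L+1-\rho_e\},\]
and let $\kappa_L=0$. Note that $\kappa_0=m_L$. Set $\ell_e=\kappa_{e-1}-\kappa_e\ge0$ for $e\ge1$, and $\ell_0=D-m_L$.

We have $\kappa_e<D$ for $e\ge1$. This is clear unless $\rho_e=1$. In that case $n=2$ and the index dual to $L$ has residue $3$, so $m_L=d-4=D-1$.

For $1\le e<L$ we have $\rho_{e-1}=\min\{m_{e-1},m'_e,\rho_e\}$. It follows that an index $e\ge1$ with $\ell_e>0$ is of one of two kinds.
\begin{itemize}
\item \emph{Standard}: $e$ is an ascent and $\rho_{e-1}=m_{e-1}$.
\item \emph{Exceptional}: $n=2$, $e$ is dual to $L$, and $m_{e-1}>m_e=\rho_e$. Then $\ell_e=1$, the index $L$ is standard, and $r_L=d-r_e\le d-3$.
\end{itemize}

For standard $e$, let $Q_e=\bar H_e/C_e$ and let $P_e$ be a projective space of dimension $\rk Q_e-\ell_e$. For all other $e$, let $P_e$ be a point. Put $Q_e=\cO_{P_L}(1)$ for exceptional $e$, put $Q_0=(C_1^\vee)^{\oplus\ell_0}$, and put $Q_e=0$ in the remaining cases. For a subvariety $Z$ of $\mathbf P=\bar B\times\prod_iP_i$, define
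\[\beta_e(Z)=\int_Z\prod_{i=0}^e\ctop\big(Q_i\otimes\cO_{P_i}(1)\big).\]

\begin{lemma}\label{positive}
There is $\epsilon>0$ such that $\beta_L(\mathbf P)\ge\epsilon p^D$ for $p\gg0$.
\end{lemma}

\begin{proof}
For standard $e$ put $\ell'_e=\ell_e$, increased by one if $e=L$ and an exceptional index exists. Pushing forward to $\bar B$ and using Lemma \ref{model}, we get
\[\beta_L(\mathbf P)=p^D\int_{\bar B}s_1(\bar M_0)^{\ell_0}\prod_{e\text{ standard}}s_{\ell'_e}(\bar M_{e-1})+O(p^{D-1}),\]
where $s=c^{-1}$ is the Segre class. With unipotent monodromy, Chern numbers of canonically extended Hodge bundles are the integrals of their Chern forms for the Hodge metric; see \cite[Theorem 5.20]{Ko1} and \cite[Corollary 5.23]{CKS}.

By Griffiths' curvature formula, $\cO(1)$ on $\PP(M_{e-1})$ is semipositive, and positive along the fibers. At a general point, its horizontal part has the rank of multiplication $\cJ_d\to\cJ_{d+r_{e-1}-n}$ by a general element, namely
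\[R_e=\min\{D,\dim\cJ_{d+r_{e-1}-n}\}.\]
Write each Segre form as a fiber integral of a power of this curvature form. The resulting integrand is nonnegative. It is positive somewhere if, from given subspaces of $T_B^\vee$ of dimensions $R_e$, we can choose $\ell'_e$ covectors each, all independent. The remaining $\ell_0$ covectors are unconstrained, as $R_1=D$.

Choose the covectors in decreasing order of $e$. It suffices that $R_e\ge\kappa_{e-1}$, with strict inequality if an exceptional index exists. If $n\ge3$, then $r_{e-1}+r_L\le(n-1)d$, so unimodality gives $R_e\ge m_L\ge\kappa_{e-1}$. If $n=2$, then $R_e=d-1-r_{e-1}$ and $\kappa_{e-1}=r_L+1-r_{e-1}$. Their difference is $d-2-r_L$, as required.
\end{proof}

\subsection{Bounding the degenerate solutions}

\begin{convention}
Fix a nonprincipal ultrafilter on the primes of our residue class. Objects in characteristic $p$ are families indexed by $p$. Assertions, including $O$ and $o$ estimates, are understood along the ultrafilter. An assertion proved in this sense for every ultrafilter holds for all $p\gg0$.

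Let $k$ be an algebraic closure of $\mathbb F_p(z_1,z_2,\dots)$. In its ultraproduct, let $k_0$ be the algebraic closure of $\mathbb Q(\sigma^iz_j:i\in\mathbb Z,\ j\ge1)$. This field is countable, and $\sigma k_0=k_0$. Finitely many elements of $k_0$ involve only finitely many $z_j$; we call the other $z_j$ \emph{fresh}.

Let $W\subseteq\bar B$ be an irreducible subvariety defined over $\Fb$ and meeting $B$. Write $S$ for its homogeneous coordinate ring over $k$, and ${}^*k(W)$ for the ultraproduct of its function fields, a field of characteristic zero. Given a \emph{scale} $\delta\to\infty$, a \emph{small form} is a nonzero form in $S$ of degree $o(\delta)$. A \emph{small function} is zero or a quotient of small forms of equal degree. By a diagonal argument, countably many small forms have a small common multiple.

A \emph{valued point} is a point over an extension of $k$ with a nonarchimedean absolute value that is trivial on $k$. Its homogeneous coordinates are normalized to have maximal absolute value $1$.
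\end{convention}

\begin{definition}
Let $K\supseteq k_0$ be a field of small functions. Let $\Sigma\subseteq Y_K$ be closed, with multihomogeneous equations $\phi_i$ whose denominators have been cleared. A map $y'\colon W\cap B\to Y$ \emph{avoids} $\Sigma$ if there is a small form $g$, called a \emph{witness}, such that $|g|\le\max_i|\phi_i(y')|$ at all valued points.
\end{definition}

By the Nullstellensatz, this does not depend on the equations. The next lemma passes such inequalities from general coefficients to special ones.

Assume that, at its generic point, $W$ is cut out transversally by forms of degree $o(\delta)$. Then the derivations $\partial_1,\dots,\partial_j$ dual to $j=\dim W$ suitable affine coordinates preserve small functions. Let $\cR$ be a finitely generated domain over $\Qb$, and let $\varepsilon\colon\cR\to{}^*k(W)$ be a homomorphism with small values. Extend $\varepsilon$ linearly to ${}^*k(W)\otimes\cR$. Suppose the $\partial_i$ are extended to commuting derivations of this ring that send each generator of $\cR$ to a linear combination of the generators with small coefficients.

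\begin{lemma}\label{stepanov}
Let $\phi_1,\dots,\phi_l\in S_{\delta'}\otimes\cR$, where $\delta\le\delta'=O(\delta)$, and where $l$ and the degrees in $\cR$ are bounded. Assume that:
\begin{enumerate}
\item if $\varepsilon(\partial^\alpha u)=0$ for all multi-indices $\alpha$, then $u=0$;
\item after dehomogenizing, each $\partial_i\phi_\nu$ is a small multiple of $\phi_\nu$;
\item for a generic point $z$ of $\operatorname{Spec}\cR$ built from fresh constants, $\max|\phi_\nu(z)|$ is bounded below by a small form.
\end{enumerate}
Then, after clearing denominators, $\max|\varepsilon\phi_\nu|$ is bounded below by a small form.
\end{lemma}

\begin{proof}
Let $H(m)=\dim S_m$. This function is nondecreasing, and $H(m)/\binom{m+N}{N}$ is nonincreasing by Macaulay's theorem. In particular, $H(m+o(\delta))\sim H(m)$ for $m\ge\delta$.

Let $g$ be the form in (3), and let $I_z=(\phi_\nu(z))\subseteq S$. By the valuative criterion, $gS_{\delta'}\subseteq\overline{I_z}$. Since $I_z$ has $l$ generators, $\overline{I_z^l}$ lies in its tight closure \cite{HH}. The Jacobian ideal of $S$ multiplies the tight closure of any ideal into that ideal \cite{Ho}, and by our assumption on $W$ it contains a small form $c$. Hence $cg^lS_{l\delta'}\subseteq I_z$. So for some $m=l\delta'+o(\delta)$,
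\[\dim(I_z)_m\ge(1-o(1))H(m).\]

Let $\cR_a$ be the space of elements of degree at most $a$, and let $a_0$ bound the degrees of the $\phi_\nu$ in $\cR$. Fix a large $a$, and let $\mathcal N$ be the space of sums $\sum b_\nu\phi_\nu$ with $b_\nu\in S_{m-\delta'}\otimes\cR_{a-a_0}$. The preceding inequality bounds the generic rank of the $\cR$-linear map $(b_\nu)\mapsto\sum b_\nu\phi_\nu$. Choosing that many independent columns gives
\[\dim_k\mathcal N\ge(1-o(1))H(m)\dim\cR_{a-a_0}.\]

By (1) and the Leibniz rule, the functionals $\partial^\alpha\varepsilon$ span the dual of the differential module ${}^*k(W)\otimes\cR_a$. Choose a basis among them greedily along a monomial order. Its index set $\Lambda$ has $\dim\cR_a$ elements and is closed under lowering entries. By the Leibniz rule again, the $k$-linear map
\[u\mapsto(\varepsilon\partial^\alpha u)_{\alpha\in\Lambda}\]
is injective. Let $I\subseteq S$ be generated by the $\varepsilon\phi_\nu$ with denominators cleared. By (2), after multiplication by one small form, this map sends $\mathcal N$ into $I_{m'}^{\oplus\Lambda}$, with $m'=m+o(\delta)$. Therefore
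\[\dim I_{m'}\ge(1-o(1))\frac{\dim\cR_{a-a_0}}{\dim\cR_a}H(m').\]

The fraction tends to $1$ as $a\to\infty$. Given $0<\eta<1$, put $m''=\lfloor\eta\delta\rfloor$. The ratio $H(m'')/H(m')$ has a positive lower bound independent of $a$. So for large $a$ we have $(N+1)\dim(S/I)_{m'}<H(m'')$. There is then a nonzero $g'\in S_{m''}$ with $g't_i^{m'-m''}\in I$ for every coordinate $t_i$ of $\PP^N$. Thus $|g'|\le|I|$ at all valued points. As $\eta$ is arbitrary, the least degree of such a form is $o(\delta)$.
\end{proof}

\begin{corollary}\label{base}
For $W=\bar B$, $\delta=p$ and $K=k_0(B)$, the map $y$ avoids every closed $\Sigma\subseteq Y_K$ of codimension greater than $D$.
\end{corollary}

\begin{proof}
Let $\phi_i(t,\cdot)$ be equations of $\Sigma$. Take $\cR=\Qb[B\times G]$, with coordinates $(t',\gamma)$, and let $\varepsilon$ be evaluation at $(t,1)$. Consider the elements $\phi_i(t',\gamma y)$, using all the representatives of $y$ from $(*)$.

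Set $\partial t'=0$ and $\partial\gamma=-\gamma\Omega_\partial$, where $\Omega_\partial$ is the traceless part of the matrix in the differential equation for horizontal vectors. Then $\gamma y$ is projectively constant, and $(*)$ gives condition (2). Condition (1) is a rank condition over $\Qb(B)$. It holds because the graph of parallel transport is Zariski dense in $B\times B\times G$, by Lemma \ref{monodromy}. Finally, a generic translate of $\Sigma_{t'}$ is disjoint from the closure of $y(B)$, for dimension reasons. With $(*)$, this gives (3).
\end{proof}

We convert such inequalities into solutions as follows.

\begin{lemma}\label{count}
Let $Z$ be an integral projective variety over $k$, and let $\cV$ be a globally generated bundle of rank $\dim Z$. Let $\varphi$ be a section with ideal $I$. Let $J\supseteq I$ be the ideal lifting the zeroth Fitting ideal of the differentials of its zero scheme. Suppose that $g$ is a nonzero section of a globally generated line bundle $\mathcal A$, and that $|g|\le|J|$ at all valued points. Then the zeros of $\varphi$ with $g\ne0$ are simple, and their number is at least
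\[\int_Z\ctop(\cV)-2\int_Zc_1(\mathcal A)\,c_{\mathrm{top}-1}(\cV).\]
\end{lemma}

\begin{proof}
Where $g\ne0$ we have $J=(1)$, which is the first claim. Next we show that $|I|\ge|g|^2$ at a valued point centered at a closed point where $g$ vanishes. If $J=(1)$ there, then $g\in I$. Otherwise $|J|<1$; suppose that $|I|<|J|^2$. In a local affine embedding, some square subsystem of the equations of the zero scheme has Jacobian determinant of absolute value $|J|$. By Hensel's lemma, this subsystem has an exact solution at which the determinant has the same absolute value. That solution is isolated, hence $k$-rational. So $|J|=1$, a contradiction.

Let $\chi$ be a general section of $\cV$. Let $\Gamma\subseteq Z\times\PP^1$ be the closure of the cycle $\{\varphi+\tau\chi=0,\ \tau\ne0\}$. It is a curve of degree $\int\ctop(\cV)$ over $\PP^1$, with no component in $\{g=0\}$. Since $\cV\otimes\cO_{\PP^1}(1)$ is globally generated, \cite[Theorem 12.1]{Fu} gives $\Gamma\cdot\mathcal A\le\int c_1(\mathcal A)c_{\mathrm{top}-1}(\cV)$.

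Each zero with $g\ne0$ contributes $1$ to the fiber of $\Gamma$ over $\tau=0$. On every other branch through that fiber, $|\tau|\ge|I|\ge|g|^2$. These branches therefore contribute at most $2\,\Gamma\cdot\mathcal A$.
\end{proof}

\subsection{Imposing the equations}

We proceed by descending induction on $e$. At stage $e$ we write
\[s=L-e,\qquad q=p^s,\qquad\delta=pq,\qquad j=D-\kappa_e.\]
On a subvariety $W$, consider the countable field of small functions
\[K_e=k_0(\xi,\sigma\xi,\dots,\sigma^{s-1}\xi,\sigma^st)\subseteq{}^*k(W).\]
Thus $K_L=k_0(t)$ and $K_{e-1}=\sigma(K_e)(\xi)$. Define $\Phi_e\colon(\sigma^s)^*H_e\to H_L$ by
\[\Phi_L=\mathrm{id},\qquad\Phi_{e-1}=\Phi_e\,\sigma^s(A_e)\,\pi_{e-1}.\]
Up to a scalar, $\Phi_e$ is defined over $K_e$. We give its source the connection $\nabla$ if $s=0$, and the coordinatewise connection if $s>0$. Then $\Phi_e$ and $\sigma^sC_e$ are horizontal. For $e<L$ we have $\im\Phi_e=A_LV_e$, where
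\[V_e=\im\big(\sigma(\pi_{L-1}A_{L-1})\cdots\sigma^{s-1}(\pi_{e+1}A_{e+1})\big).\]
The product is empty for $e=L-1$. The space $V_e$ is defined over $\sigma(K_{e+1})$.

\begin{proposition}\label{induction}
For $e=L,\dots,0$ there is a subvariety $Z_e=\widetilde W\times\prod_{i\le e}P_i$ of $\mathbf P$, where $\widetilde W\subseteq\bar B\times\prod_{i>e}P_i$ maps birationally onto an irreducible $W=W_e\subseteq\bar B$ of dimension $j$, defined over $\Fb$, with the following properties.
\begin{enumerate}
\item[(a)] The point $t\in B({}^*k(W))$ is generic over $k_0$. At its generic point, $W$ is cut out transversally by rational expressions in the generators of $K_e$. The coordinates $u_i\in P_i$ of $\widetilde W$ are defined over $K_e$.
\item[(b)] $\im\Phi_e$ contains a regular vector of $F_L$.
\item[(c)] For each standard $i>e$, there is a linear embedding $P_i\subseteq\PP^{h-1}$ over $K_e$ for which $\sigma^{i-e}u_i\subseteq\sigma^sC_i$. For $i=L$ its image is $\PP(F_L)$, and $u_L=C_L\cap F_L$. If some $i>e$ is exceptional, then $\sigma^su_L$ lies in a hyperplane of $P_L$ defined over $K_e$.
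\item[(d)] If $e\ge1$, then $\sigma^sy$ avoids every closed subset of $Y_{K_e}$ of codimension greater than $D$.
\item[(e)] $\beta_e(Z_e)\ge\epsilon p^j\deg W$ for a constant $\epsilon>0$.
\end{enumerate}
\end{proposition}

We first describe the generic point of such a $W$. For a nonzero subspace $V$ of the source of $A_L$, let $X(V)\subseteq X$ be the locus where $\pi_LA_L$ is not injective on $V$. Its codimension is $\max\{0,m_L+1-\dim V\}$. It is the image of the variety of pairs $(\xi,v)$ with $v\in\PP(V)$ and $A_Lv\subseteq F_L$. That variety is a bundle with irreducible fibers over $\PP(V)\times\PP(F_L)$. So $X(V)$ is irreducible, and at its generic point $A_LV$ contains a general vector $w\in F_L$.

At this generic point,
\begin{equation}\label{ranks}
\rk\pi_iA_i=\min\{m_{i-1},m'_i\}\qquad(1\le i<L).
\end{equation}
Indeed, only an index $i$ dual to $L$ is constrained, and then $A_i$ is a general matrix with image in $w^\perp$. The annihilator of $F_i$ is the Hodge piece $F^{n-1}H_L$, which equals $F_L=F^1H_L$ exactly when $n=2$. Hence $\dim\pi_i(w^\perp)=m'_i$.

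\begin{lemma}\label{generic}
Let $1\le e<L$, and let $W$ have codimension $\kappa_e$ and satisfy (a) and (b). Let $\cC\subseteq{}^*k(W)$ be the constants of $\partial_1,\dots,\partial_j$. Then $\xi$ is a generic point of $X(V_e)$ over $\cC$. Moreover, $\dim V_i=\rho_i$ for all $i<L$, and $\rk\pi_L\Phi_e=m_L-\kappa_e$.
\end{lemma}

\begin{proof}
The field $\cC$ contains the image of $\sigma$, so $X(V_e)$ is defined over $\cC$. It contains $\xi$ by (b). The ranks at $\xi$ are thus at most those in \eqref{ranks}. So $\dim V_e\le\rho_e$, and $X(V_e)$ has codimension at least $\kappa_e$. Since $j\ge1$, Lemma \ref{AS} shows that $\xi$ is generic in it.

For $i<L$, the variety $X(V_e)$ is stable under right multiplication of $A_i$ by invertible matrices. Hence $\ker\pi_iA_i$ is in general position with respect to all subspaces defined over $\cC$. By induction on the number of factors, the rank of the product defining $V_i$ is the least rank of a factor, which is $\rho_i$. Finally, at the generic point of $X(V_e)$ the map $\pi_LA_L|_{V_e}$ has rank $\min\{m_L,\rho_e-1\}=m_L-\kappa_e$.
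\end{proof}

\begin{proof}[Proof of Proposition \ref{induction}]
For $e=L$, take $Z_L=\mathbf P$ and apply Lemma \ref{positive} and Corollary \ref{base}. Now suppose $Z_e$ has been constructed, with $e\ge1$, and write $K=K_e$. By (a) and the horizontality of $\xi$, the derivations $\partial_1,\dots,\partial_j$ preserve $K$.

If $\ell_e=0$, take $Z_{e-1}=Z_e$. Apart from (d), which is Step 4, only (b) needs proof. If $\kappa_e>0$, then $\rho_{e-1}=\rho_e$, so $V_{e-1}=V_e$ by Lemma \ref{generic}. If $\kappa_e=0$, then $\dim V_{e-1}=\rho_{e-1}>m_L$, so $\xi$ is generic in $X=X(V_{e-1})$ by Lemma \ref{AS}. In both cases (b) follows. In Steps 1--3 we assume $\ell_e>0$.

\smallskip
\emph{Step 1: The equations.} For a large constant $a$, put
\[\cV_i=(\sigma^s)^*(Q_i(a))\otimes\cO_{\bar B}(1)\otimes\cO_{P_i}(1),\qquad\cV=\bigoplus_{i\le e}\cV_i.\]
Each $Q_i(a)$ is a quotient of a fixed globally generated bundle. Let $U=\ker\pi_L\Phi_e$. It has codimension $m_L-\kappa_e$, by Lemma \ref{generic} if $e<L$ and trivially if $e=L$. By (b), $\Phi_eu$ is regular for general $u\in U$.

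If $e$ is standard, then $\dim U=\dim P_e+1$. Choose a basis of $U$ over $K$ that does not involve the $z_i$, identify $P_e$ with $\PP(U)$, and set
\[\phi=u\bmod\sigma^sC_e\qquad(u\in P_e).\]
If $e$ is exceptional, then $\pi_eU$ is a line in the space $M_e$ dual to $F_L$. Fix $u\in U$ with $\pi_eu\ne0$, and set
\[\phi=\langle\pi_eu,\sigma^su_L\rangle.\]
Here $\im\pi_eA_e=u_L^\perp$ wherever $\pi_eA_e$ has its generic rank $m_e-1$. So in both cases, away from the zeros of a small form, $\phi=0$ implies $\Phi_eu\in\im\Phi_{e-1}$. After clearing denominators, $\phi$ is a section of $\cV_e$ on $Z_e$.

For $i<e$, multiply the $q$th powers of the fixed generators of $Q_i(a)$ by the coordinates of $\bar B$ and of $P_i$. Let $\psi_i$ be a linear combination of these products with fresh coefficients. Then $\varphi=(\phi,\psi_{e-1},\dots,\psi_0)$ is a section of $\cV$, and $\rk\cV=\dim Z_e$.

\smallskip
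\emph{Step 2: The degenerate locus.} Regard $\sigma^sy$, the $\sigma^{i-e}u_i$ for $i>e$, and the points of $P_i$ for $i\le e$ as independent variables over $K$. The linear incidence conditions in (c) and the equation $\phi=0$ define a subvariety $\cI$ of $(Y\times\prod_iP_i)_K$. It is a bundle over a product of projective spaces, with products of Grassmannians as fibers. So it is irreducible, and
\[\dim\cI=\dim Y-\kappa_{e-1}+\sum_{i<e}\dim P_i.\]
We differentiate along $\partial_1,\dots,\partial_j$ and along the $P_i$ with $i\le e$, treating $\sigma^sy$ as horizontal and the $\sigma^{i-e}u_i$, $i>e$, as constant. This defines the Jacobian determinant of $\varphi$ over $K$.

We claim that $d\phi$ is surjective at the generic point of $\cI$. There $\Phi_eu$ is regular, and horizontality gives
\[\pi_L\Phi_e(\partial u)=\theta(\Phi_eu)(\partial).\]
As $T_W$ has codimension $\kappa_e$ in $T_B$, the map $\partial\mapsto\partial u\bmod U$ has rank at least $m_L-\kappa_e\ge\ell_e$ on $T_W$. In the standard case, $U$ and the vectors $\partial u$ therefore span a space of dimension at least $h-m_{e-1}+1$. The space $\sigma^sC_e$ is general among the $m_{e-1}$-dimensional spaces containing $u$. So $d\phi$ is surjective, and $U\cap\sigma^sC_e$ is a line. In the exceptional case, some $\pi_e\partial u$ is independent of $\pi_eu$, while $\sigma^su_L$ is general in $(\pi_eu)^\perp$. This proves the claim.

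At this point, the kernel of $d\phi$ on $T_W\oplus T_{P_e}$ injects into $T_W$ and has dimension $\sum_{i<e}\ell_i$. By varying the fresh coefficients, we can prescribe the value of each $\psi_i$ at any point of $\cI$, together with its differential on $T_W\oplus T_{P_i}$. So the universal zero locus of $\psi$ is a vector bundle over $\cI$, on which the Jacobian does not vanish identically.

Call a point of $\cI\cap\{\psi=0\}$ \emph{degenerate} if the Jacobian vanishes there, or $\Phi_eu$ is not regular, or $e$ is standard and $\dim(U\cap\sigma^sC_e)>1$. As the coefficients of $\psi$ are generic, the degenerate points form a closed set of dimension less than
\[\dim\cI-\sum_{i<e}\rk Q_i=\dim Y-D.\]
By (d), $\sigma^sy$ avoids its image $\Sigma\subseteq Y_K$.

\smallskip
\emph{Step 3: Counting.} Cover the Grassmann bundles of the $\bar H_i$, and the $P_i$, by fixed affine charts. A valued point of $Z_e$ gives integral coordinates in one product of charts. There the components of $\varphi$ and its Jacobian generate, up to small factors, an ideal given by polynomials over $K$. Their common zeros that satisfy (c) lie over $\Sigma$. By the Nullstellensatz and avoidance, the maximum of their absolute values is bounded below by a small form. By (a), the Jacobian times a small form lies in the ideal $J$ of Lemma \ref{count}. So $|g|\le|J|$ for some small form $g$.

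Replace $g$ by a small multiple that vanishes on the boundary of $B$ and is divisible by a witness for every set in (d), and by a numerator and a denominator of every nonzero element of $K$. These are countably many requirements.

Each $Q_i(a)$ is globally generated, with determinant given on $\widetilde W$ by forms of degree $O(p)$. So a monomial of weight $w$ in the Chern classes of the $Q_i$ has degree $O(p^w\deg W)$ on $\widetilde W$. (If $e=L$, first push forward along $P_L$.) By Lemma \ref{count} and (e), the number of zeros of $\varphi$ with $g\ne0$ is at least
\[q^j\beta_e(Z_e)-o(\delta^j\deg W)\ge\tfrac12\epsilon\,\delta^j\deg W.\]

These zeros are simple and not degenerate. Each lies on a component $Z'=\widetilde W'\times\prod_{i<e}P_i$ of $\{\phi=0\}$ along which $\phi$ is generically transversal. The variety $\widetilde W'$ is birational to its image $W'$, which has dimension $j'=j-\ell_e$. As $g\ne0$ on $W'$, restriction to $W'$ embeds $K$ and preserves the chosen witnesses. Eliminating $u\in P_e$ by Cramer's rule leaves $\ell_e$ equations of degree $O(\delta)$ that cut out $W'$ transversally in $W$. Hence $Z'$ satisfies (a), (b) and (c) at stage $e-1$. B\'ezout's inequality gives $\sum\deg W'=O(\delta^{\ell_e}\deg W)$.

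By global generation, the number of simple zeros on $Z'$ is at most
\[\int_{Z'}\prod_{i<e}\ctop(\cV_i)=q^{j'}\beta_{e-1}(Z')+o(\delta^{j'}\deg W'),\]
uniformly in $Z'$. Comparing the two counts, some component satisfies (e) with a smaller constant. Take it as $Z_{e-1}$.

\smallskip
\emph{Step 4: The next scale.} Assume $e\ge2$, and work on $W_{e-1}$. There $\sigma^sy$ still avoids all closed subsets of $Y_K$ of codimension greater than $D$, at scale $\delta$. Raising to the $p$th power, $\sigma^{s+1}y$ avoids all such subsets defined over $\sigma K$, at scale $p\delta$.

Let $\omega$ be a transcendence basis of $K_{e-1}=\sigma(K)(\xi)$ over $\sigma K$. By Lemma \ref{generic}, $\xi$ is generic over $\cC$ in a variety defined over $\sigma K$. So $\omega$ is algebraically independent over $\cC$.

Let $\Sigma'\subseteq Y_{K_{e-1}}$ have codimension greater than $D$. Replacing it by the union of its conjugates, we may assume that its equations have coefficients in $\sigma(K)[\omega]$. Apply Lemma \ref{stepanov} with $\cR=\Qb[z]$, $\partial z=0$ and $\varepsilon(z)=\omega$. Take for the $\phi_\nu$ the equations of $\Sigma'$, with $z$ in place of $\omega$, evaluated on the representatives of $\sigma^{s+1}y$ that come from $(*)$.

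Condition (1) is the Wronskian criterion for the monomials in $\omega$ to be independent over $\cC$. Condition (2) holds because the coefficients of the $\phi_\nu$ are $p$th powers. Condition (3) holds because substituting fresh constants for $z$ gives a subset of the same codimension defined over $\sigma K$. So $\sigma^{s+1}y$ avoids $\Sigma'$, which is (d) at stage $e-1$.
\end{proof}

\subsection{Proof of the main result}\label{end}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with (2). If some $r_e<n$, then $v_e=0$ and $\fpt(f)\le\tr{\lambda}{e}$ for every $f$. Otherwise, let $o$ be the order of $p$ modulo $b$. By Lemma \ref{general}, a general form has threshold greater than $\tr{\lambda}{o}$. By Theorem \ref{old}, that threshold is $\lambda$.

In (1), necessity follows from Theorem \ref{old} and Lemma \ref{detect}. For sufficiency, there are finitely many classes of $p$ modulo $d$, and finitely many admissible $L$ for each, so we may fix both. If $r_L<n$, a general form works, by Lemmas \ref{detect} and \ref{general}.

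Suppose $r_L\ge n$ and $d\ne2n$, as in Setup \ref{setup}. On $B$, the image of $\Phi_0$ is spanned by the horizontal vector $w=A_L\sigma(v_{L-1})$, and $\pi_Lw=v_L$. By Proposition \ref{induction}(b), $w$ is a regular vector of $F_L$ at a general $\Fb$-point $f$ of $W_0$. Thus $v_L(f)=0$, and the differential $dv_L=-\theta(w)$ is surjective at $f$. Lemma \ref{detect} gives $\fpt(f)=\tr{\lambda}{L}$. As the ultrafilter was arbitrary, such an $f$ exists for all $p\gg0$ in the class.

Finally, suppose $d=2n$. Then $L=1$, and $v_1$ is the coefficient of $(x_1\cdots x_n)^{p-1}$ in $f^{(p-1)/2}$. On the family
\[f_\tau=x_1x_2(x_1-x_2)(x_1-\tau x_2)(x_3\cdots x_n)^2,\]
it is, up to sign, the Deuring polynomial. The roots of this polynomial are simple and differ from $0$ and $1$ \cite{Ig}. Fix a root $\tau$, so that the hypersurface $\{v_1=0\}$ is smooth at $f_\tau$. If $n=2$, then $f_\tau$ is smooth and Lemma \ref{detect} applies.

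If $n\ge3$, choose two singular points of $f_\tau$. The forms singular at one of them make up a linear space through $f_\tau$ inside the discriminant, and the two linear spaces together span $R_d$. So the discriminant, which is irreducible, is singular at $f_\tau$. It is therefore not the component of $\{v_1=0\}$ through $f_\tau$. A general point of that component is a smooth form at which $dv_1\ne0$, and Lemma \ref{detect} completes the proof.
\end{proof}

\end{document}
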